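\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{A Tight Bound for Constrained Submodular Maximization without Intermediate Marginals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal ratio for maximizing a non-negative submodular function subject to a matroid or a down-closed polytope is known to lie between $2\sqrt3-3\approx0.4641$ and $\beta_*\approx0.4704$. Both bounds depend on how much value can be recovered from a fractional vector of marginals. We show that $\beta_*$ can be recovered, up to $O(\eps)$, from every vector having no coordinate in $(1/2,1-\eta)$, where $\eta>0$ depends only on $\eps$. This constant is optimal for such vectors.

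It follows that no hard instance whose marginals avoid this range can improve on $\beta_*$, whatever its objective function. We also obtain a $(\beta_*-O(\eps))$-approximation against every distribution with such marginals, provided the elements of large marginal are specified. We do not settle the unrestricted problem. Our result confines any hardness below $\beta_*$ to one range of marginals, which is not needed to reach $\beta_*$ itself.
\end{abstract}

\section{Introduction}

Cuts in directed graphs and hypergraphs, coverage and entropy are all submodular, so a single algorithm for constrained submodular maximization serves many problems. The standard approach first solves a continuous relaxation and then rounds. For a matroid constraint the rounding loses nothing~\cite{CCPV11,V13}, and the whole difficulty lies in the relaxation.

\subsection{Maximizing the Multilinear Relaxation}

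Let $f\colon2^\cN\to\mathbb R_{\ge0}$ be submodular, and let $n=|\cN|$. The \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a set containing each element $u$ independently with probability $x_u$. The \emph{concave closure} $f^+(x)$ is the maximum of $\bE[f(R)]$ over all random sets $R$ with marginals $x$. The multilinear relaxation asks to maximize $F$ over a polytope $P\subseteq[0,1]^\cN$ that is down-closed and solvable (linear functions can be optimized over it). The benchmark is the best set $OPT$ with $\one_{OPT}\in P$.

Measured Continuous Greedy achieves $1/e$~\cite{FNS11}, and Ene and Nguyen~\cite{EN16} reached $0.372$. Buchbinder and Feldman obtained $0.385$ by steering Measured Continuous Greedy away from a local optimum~\cite{BF19}, and later obtained $0.401$~\cite{BF24}. Recently, Aggarwal and Lu~\cite{AL26} reached $4/9$, and Aggarwal and Du~\cite{AD26} reached $2\sqrt3-3$. The last two works map a vector $x\in P$ to a candidate $w\le x$ obeying a \emph{comparison}
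\[
 \alpha\cdot f(O)\le F(w)+\ip{g}{\one_O-x}\qquad\text{for every }O\subseteq\cN,
\]
and remove the linear term by online linear optimization. A single candidate chosen without looking at $f$ cannot give $\alpha>2\sqrt3-3$~\cite{AD26}.

On the hardness side, the symmetry gap technique of Vondr\'ak~\cite{V13} gave $0.478$~\cite{OV11}, then $8/17$~\cite{FK26}, and $\beta_*\approx0.470438681$~\cite{AL26}. Chen et al.~\cite{CGLSZ26} characterized the optimal ratio $\chi$ as follows. A \emph{balanced test} consists of a rational vector of marginals $q\in(0,1)^k$ and a rational polynomial $J(u,v)$ on $[0,1]^{2k}$. The polynomial is positive, has negative Hessian entries, and obeys $(1-q_i)\,\partial_{u_i}J=q_i\,\partial_{v_i}J$ whenever $u=v$. The \emph{ratio} of the test is $\max_{0\le w\le q}J(w,w)/J(\one,0)$, and $\chi$ is the infimum of these ratios. This characterization leaves the value of $\chi\in[2\sqrt3-3,\beta_*]$ open.

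\subsection{Our Contribution}

We determine this infimum once a single range of marginals is excluded. Let
\begin{equation}\label{eq:beta}
 \kappa=2(1-e^{-1/2}),\qquad y_0=\sqrt{\tfrac32-\tfrac1\kappa},\qquad \gamma=y_0(1-y_0),\qquad
 \beta_*=\frac{8\gamma}{1+12\gamma+4\gamma^2}.
\end{equation}
This expression evaluates to $0.470438681\ldots$, the bound of~\cite{AL26}. Throughout, $\eps\in(0,1/2]$ and $\eta=\frac12\eps^3e^{-1/\eps}$. A vector is \emph{split} if none of its coordinates lies in $(1/2,1-\eta)$. Given $x$, a vector $w$ is \emph{$x$-regular} if $x_u=x_v$ implies $w_u=w_v$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every non-negative submodular $f$ and every split vector $x\in[0,1]^\cN$, there is an $x$-regular vector $0\le w\le x$ with $F(w)\ge(\beta_*-7\eps)\cdot f^+(x)$.
\item Every balanced test with split marginals has ratio at least $\beta_*-7\eps$.
\item For no $\eta>0$ does the first statement hold with a coefficient larger than $\beta_*$.
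\end{enumerate}
\end{theorem}

The first part limits the symmetry gap technique. Suppose that $f$ and $P$ are invariant under a group of permutations, and let $x$ be the symmetrization of a point $x^*\in P$. Then $f^+(x)\ge F(x^*)$, and every $x$-regular $w\le x$ is a symmetric point of $P$. Hence, if $x$ is split, some symmetric solution has value at least $(\beta_*-7\eps)F(x^*)$. The instances of~\cite{FMV11,OV11,FK26} are of this kind, as is the instance attaining $\beta_*$ in Appendix~\ref{app:instance}. Their marginals equal $1/2$, tend to $0$ or tend to $1$. Theorem~\ref{thm:main} covers arbitrary objectives and arbitrary marginals in $[0,1/2]$.

The proof is constructive, and it gives the following algorithm.

\begin{theorem}\label{thm:algorithm}
Let $P$ be a solvable down-closed polytope containing $\one_u$ for every $u\in\cN$. Given $C\subseteq\cN$, let
\[
 Q=\{x\in P:\ x_u\ge1-\eta\text{ for }u\in C,\ \ x_u\le1/2\text{ for }u\notin C\},
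\]
and assume $Q\ne\varnothing$. For every fixed $\eps$, a randomized polynomial time algorithm finds $w\in P$ with
\[
 \bE[F(w)]\ge(\beta_*-7\eps)\cdot\max_{x\in Q}f^+(x)-\eps\cdot f(OPT).
\]
\end{theorem}

As far as we know, the best previous explicit coefficient for split vectors was $2\sqrt3-3$. We stress that our theorems do not improve the bounds on $\chi$ itself. We conjecture that $\chi=\beta_*$, but we could not handle marginals in $(1/2,1-\eta)$.

Our comparison uses two main candidates. The first avoids the elements of large marginal, in the spirit of~\cite{BF19}. The second takes these elements almost entirely, and takes less of the others. On the remaining elements both follow exponential curves, as Measured Continuous Greedy does; Feldman and Kuhnle~\cite{FK25} showed that this algorithm matches the bound of~\cite{OV11} on a large family of instances.

Neither candidate suffices alone, and two transfers make their average tight. First, the second candidate uses up its elements of marginal $1/2$ early, and from then on we supply it from the first candidate through submodularity. Second, the second candidate contains large elements outside $O$. Removing them has a cost $\Delta$. We show that $\Delta$ is also a lower bound on the marginal value of the tiny elements in the first candidate, and the two contributions cancel exactly.

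Several ingredients come from earlier work. The comparison framework is that of~\cite{AL26,AD26}, and Chen et al.~\cite{CGLSZ26} introduced distributions over candidates. Evaluating tiny elements on a face of the cube, with a greedy vector on that face, follows~\cite{AD26}. Averaging over the threshold that defines the tiny elements is similar to a step in~\cite{CGLSZ26}.

\section{Preliminaries}

We write $\circ$, $\vee$ and $\wedge$ for the coordinate-wise product, maximum and minimum, and $x_A$ for $x\circ\one_A$. The function $f$ is accessed through a value oracle. As usual, polytopes are rational and have polynomial facet complexity.

A continuously differentiable function $F$ on $[0,1]^\cN$ is \emph{DR-submodular} if $a\le b$ implies $\nabla F(a)\ge\nabla F(b)$. Multilinear extensions of submodular functions have this property, and fixing some coordinates preserves it. Integrating the gradient gives the following standard facts.

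\begin{observation}\label{obs:dr}
Let $F$ be DR-submodular, let $a\le b$ and $d\ge0$, and assume that all arguments lie in the cube.
\begin{enumerate}
\item \emph{Diminishing returns:} $F(b+d)-F(b)\le F(a+d)-F(a)$. In particular, $F(p\vee q)+F(p\wedge q)\le F(p)+F(q)$ for all $p,q$.
\item \emph{Concavity:} $F$ is concave on the segment between $a$ and $b$.
\item $F(b+d)-F(b)\le\ip{\nabla F(a)}{d}$.
\end{enumerate}
\end{observation}

Let $\hat F(v)=\int_0^1F(\one_{\{u:\,v_u>\lambda\}})\,d\lambda$ be the Lov\'asz extension of the values of $F$ at the vertices of the cube.

\begin{lemma}[Lov\'asz~\cite{L83}]\label{lem:lovasz}
If $F$ is DR-submodular, then $\hat F$ is convex and $F\ge\hat F$.
\end{lemma}

The lemma is usually stated for multilinear $F$. The general case follows because $F$ is concave in each coordinate, and so dominates the multilinear extension of its vertex values.

In addition to~\eqref{eq:beta}, we use the constants
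\[
 y_1=\frac{1-2\gamma}{1+2\gamma},\quad m_0=\beta_*,\quad m_1=1-\beta_*,\quad \rho=2\gamma\beta_*,\quad t_1=-2\ln(1-y_1),\quad z_1=1-t_1 .
\]
Numerically, $y_0\approx0.47880$, $y_1\approx0.33413$, $t_1\approx0.81333$ and $z_1\approx0.18667$. Since $m_1=(1+2\gamma)^2/(1+12\gamma+4\gamma^2)$, substitution gives
\begin{equation}\label{eq:identities}
\begin{gathered}
 m_1(1-y_1^2)=\beta_*,\qquad m_1(1-y_1)^2=2m_0y_0(1-y_0)=\rho,\\
 m_0(1-y_0)+m_1(1-y_1)=\beta_*\bigl(\tfrac32-y_0^2\bigr)=\beta_*/\kappa .
\end{gathered}
\end{equation}

\section{Main Algorithm}\label{sec:main}

Our results rest on the following comparison, which is proved in Section~\ref{sec:comparison}.

\begin{theorem}\label{thm:comparison}
For every split $x\in[0,1]^\cN$, there are
\begin{itemize}
\item a list $\cW(x)$ of $O(n)$ many $x$-regular vectors $0\le w\le x$, and
\item a distribution over pairs of $x$-regular vectors $(c,q)$, with $q\in[0,1]^\cN$ and $\|c\|_\infty=O(n)$,
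\end{itemize}
such that the following holds for every non-negative DR-submodular $F$. If $g=\bE[c\circ\nabla F(q)]$, then, for every $O\subseteq\cN$,
\begin{equation}\label{eq:comparison}
 (1-\eps)\beta_*\cdot F(\one_O)\le(1+13\eps)\max_{w\in\cW(x)}F(w)+\ip{g}{\one_O-x}.
\end{equation}
The list can be computed, and the distribution sampled, in polynomial time.
\end{theorem}

Note that $(1-\eps)\beta_*/(1+13\eps)\ge(1-14\eps)\beta_*\ge\beta_*-7\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, average~\eqref{eq:comparison} over a random set $O$ with marginals $x$ that attains $f^+(x)$. The linear term has mean zero.

For the second part, let $(q,J)$ be a balanced test, and choose $m$ such that every $q_im$ is an integer. Let $\cN$ consist of blocks $\cN_1,\dots,\cN_k$ of size $m$. Let $O$ contain $q_im$ elements of $\cN_i$, and let $x$ equal $q_i$ on $\cN_i$. Define $F(p)=J(u,v)$, where $u_i$ and $v_i$ are the averages of $p$ over $\cN_i\cap O$ and $\cN_i\setminus O$. This function is non-negative and DR-submodular.

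At an $x$-regular point we have $u=v$, so the balance condition makes $\nabla F$ constant on each block. Thus $g$ is constant on each block, and $\ip g{\one_O-x}=0$. Moreover, $F(\one_O)=J(\one,0)$, and the value of every vector in $\cW(x)$ has the form $J(w,w)$ with $w\le q$. The claim now follows from~\eqref{eq:comparison}.

The third part is proved in Appendix~\ref{app:instance}.
\end{proof}

The algorithm uses Online Frank--Wolfe~\cite{HK12,H16} as a second component. On a convex set $Q$ of diameter $D$, this deterministic procedure chooses $x_j\in Q$, then receives a vector $g_j$ of norm at most $G$, and repeats. It makes one linear optimization call per round, and guarantees $\sum_{j\le T}\ip{g_j}{x^*-x_j}=O(DGT^{3/4})$ for every sequence of vectors and every $x^*\in Q$. Linear optimization over the set $Q$ of Theorem~\ref{thm:algorithm} takes polynomial time, by the equivalence of optimization and separation~\cite{GLS81}.

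\begin{algorithm}[ht]
\caption{\textsf{Main Algorithm}$(f,P,C)$}\label{alg:main}
\DontPrintSemicolon
\For{$j=1$ \KwTo $T$}{
Let $x_j\in Q$ be the current point of Online Frank--Wolfe.\;
Draw $(c,q)$ from the distribution of Theorem~\ref{thm:comparison} for $x_j$.\;
Draw a set $R$ containing each $u$ independently with probability $q_u$.\;
Feed Online Frank--Wolfe the vector $g_j$ with entries $c_u\,[f(R\cup\{u\})-f(R\setminus\{u\})]$.\;
}
Estimate $F$ on $\bigcup_j\cW(x_j)$ by sampling, and \Return{the best vector}.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Every point of $Q$ is split, and the output belongs to $P$ because $P$ is down-closed. Let $L$ be the largest value of $f$ on a set of size at most one. Then $L\le f(OPT)$, and submodularity gives $f\le nL$. Hence $\|g_j\|\le\mathrm{poly}(n)\cdot L$, and a polynomial $T$ makes the average regret at most $\eps L/2$.

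Conditioned on the past, $g_j$ has mean equal to the vector $g$ of Theorem~\ref{thm:comparison} at $x_j$. Fix $x^*\in Q$. Average~\eqref{eq:comparison} over the rounds and over a random set attaining $f^+(x^*)$, and take expectations. This gives
\[
 (1-\eps)\beta_*\cdot f^+(x^*)\le(1+13\eps)\cdot\bE\Bigl[\max_j\max_{w\in\cW(x_j)}F(w)\Bigr]+\eps L/2 .
\]
By Hoeffding's inequality, polynomially many samples make the expected loss in the last line of the algorithm at most $\eps L/4$. Performing the arithmetic with polynomially many bits loses at most another $\eps L/4$.
\end{proof}

\section{The Two-Candidate Comparison}\label{sec:comparison}

This section proves Theorem~\ref{thm:comparison}. Fix $F$, $x$ and $O$, and let $o=\one_O$. For two expressions $U$ and $V$, we write $U\lesssim V$ if $U\le V+\ip g{o-x}$, where $g$ does not depend on $O$. The basic example is
\begin{equation}\label{eq:swap}
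 \ip{\nabla F(q)}{c\circ o}\lesssim\ip{\nabla F(q)}{c\circ x}
 \qquad\text{for $c,q$ independent of $O$.}
\end{equation}
Every use of $\lesssim$ below is a non-negative combination of instances of~\eqref{eq:swap}, with explicit $x$-regular vectors $c$ and $q$.

Let $\tau=1-\eps$, $Z=1+1/\eps$, $\xi_2=\eps^2/2$ and $\xi_1=\xi_2e^{-1/\eps}$. Until Section~\ref{ssc:error} we fix a threshold $\xi\in[\xi_1,\xi_2]$. Note that $\eta/\eps\le\xi$ and $Z\xi\le\eps$. The ground set is partitioned into \emph{tiny}, \emph{middle} and \emph{large} elements:
\[
 A=\{u:x_u\le\xi\},\qquad B=\{u:\xi<x_u\le1/2\},\qquad C=\{u:x_u\ge1-\eta\}.
\]
For $p\in[0,1]^B$, $s\in[0,1]$, $z\in[0,Z]$ and $\ell\in[0,1]^C$, define
\[
 \Psi(p,s,z,\ell)=F\bigl(p+\tau(s\,o_A+z\,x_A)+\tau\ell\bigr).
\]
The argument of $F$ lies in the cube since $\tau(1+Z\xi)\le1$. The function $\Psi$ is non-negative and inherits Observation~\ref{obs:dr}. By~\eqref{eq:swap}, $\partial_s\Psi\lesssim\partial_z\Psi$ whenever $s=0$ and $p,\ell$ do not depend on $O$. Finally, let
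\[
 \Psi^*=\Psi(o_B,1,0,o_C),\qquad \Delta=\Psi^*-\Psi(o_B,1,0,\one_C).
\]
Concavity between $o_B$ and $o$, together with non-negativity, gives $\Psi^*\ge\tau F(o)$. We make no assumption on the sign of $\Delta$.

\subsection{The Candidates}

For $t\in[0,1]$, define
\[
 a(t)=\begin{cases}m_0(1-y_0)e^{-t/2}&t\le t_1,\\ (\beta_*/\kappa)e^{-t/2}-\rho&t>t_1,\end{cases}
 \qquad
 R(t)=\begin{cases}0&t\le t_1,\\ \rho/a(t)&t>t_1.\end{cases}
\]
By~\eqref{eq:identities}, $a$ is continuous and decreasing, and $a(1)=m_0(1-y_0)^2$. It obeys $a'=-(1+R)a/2$. Let
\[
 \mu(t)=\frac{a(t)^2}{a(1)},\qquad y(t)=1-\frac{a(1)}{a(t)},\qquad r(t)=\int_t^1R,\qquad \omega(t)=m_1e^{-\min\{t,t_1\}} .
\]
These definitions give
\begin{equation}\label{eq:schedule}
 \mu(0)=m_0,\qquad \mu'=-(1+R)\mu,\qquad \mu(1-y)=a,\qquad 1-y(t)=e^{-(1-t+r(t))/2}.
\end{equation}
Since $y(0)=y_0$, we have $r(0)=-2\ln(1-y_0)-1<0.304$. Also, $\omega(t)=\rho$ for $t\ge t_1$. We will need the two integrals
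\begin{equation}\label{eq:integrals}
 \int_0^1a=2\bigl(a(0)-a(1)\bigr)-\int_0^1aR=\rho-\rho z_1=\rho t_1,
 \qquad \int_0^1\omega=m_1-\rho t_1 .
\end{equation}

For $u\in B$, let $\theta_u=\min\{1,(1-2x_u)/x_u\}$, and define
\begin{align*}
 w^0_u(t)&=1-\exp\bigl(-x_u[\,1-t+(1-\theta_u)r(t)\,]\bigr),\\
 w^1_u(t)&=1-\exp\bigl(-x_u[\,\max\{t_1-t,0\}+\theta_u\min\{1-t,z_1\}\,]\bigr).
\end{align*}
Both curves vanish at $t=1$. By~\eqref{eq:schedule}, $w_u^0(t)\le y(t)$ for all $t$. Moreover, $w^1(t)\le w^0(t)$ for $t\ge t_1$. The two main candidates are
\[
 T_0=w^0(0)+\tau x_A\qquad\text{and}\qquad T_1=w^1(0)+\tau x_A+\tau\one_C .
\]

\begin{lemma}\label{lem:curves}
We have $T_0,T_1\le x$. Furthermore, $\int_0^1\omega(t)w^1_u(t)\,dt\le m_1y_1^2$ for every $u\in B$.
\end{lemma}
\begin{proof}
The bound $T_0,T_1\le x$ is clear on $A$ and on $C$. Fix $u\in B$, and drop the subscript $u$. We have $w^1(0)\le1-e^{-x}\le x$. For $w^0(0)\le x$, it suffices to show that $(1-\theta)x\cdot r(0)\le x^2/2+x^3/3$, because $-\ln(1-x)\ge x+x^2/2+x^3/3$. The left side is at most $\max\{0,x-1/3\}$. The function $x^2/2+x^3/3-x+1/3$ decreases on $[0,1/2]$ and vanishes at $1/2$, which proves the bound.

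For the second claim, substitute $v=t_1-t$ on $[0,t_1]$, so that $\omega=\rho e^v$. Use the tangent bound $1-e^{-b}\le1-e^{-v/2}+e^{-v/2}(b-v/2)$ with $b=x(v+\theta z_1)$. On $[t_1,1]$, use $w^1(t)\le x\theta(1-t)$. Together these give
\[
 \int_0^1\omega w^1\le\rho\,(e^{t_1/2}-1)^2+\rho\Bigl[x\theta z_1\bigl(I_0+\tfrac{z_1}2\bigr)-\bigl(\tfrac12-x\bigr)I_1\Bigr],
\]
where $I_0=\int_0^{t_1}e^{v/2}dv<1.004$ and $I_1=\int_0^{t_1}ve^{v/2}dv>0.43$. The first term equals $m_1y_1^2$. The bracket is non-positive, because $x\theta\le2(\frac12-x)$ and $2z_1(I_0+z_1/2)<0.42$.
\end{proof}

\subsection{Tiny and Large Elements}

Let $E_0(s,z)=\Psi(\one_B,s,z,0)$ and $E_1(s,z)=\Psi(\one_B,s,z,\one_C)$. All our errors are bounded by
\[
 \cE=3\xi\bigl(E_0(0,Z)+E_1(0,Z)\bigr)+\eps F(\tau x_A).
\]
The next lemma ties the cost $\Delta$ of removing large elements to the marginal value of tiny ones.

\begin{lemma}\label{lem:face}
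The following hold for every $z\in[0,1]$ and every $p\in[0,1]^B$, even if $p$ depends on $O$.
\begin{enumerate}
\item[(a)] $\Psi(p,0,z,o_C)\lesssim\Psi(p,0,z,\one_C)+\cE$.
\item[(b)] $\Psi(p,1,z,\one_C)\gtrsim\Psi(p,1,0,\one_C)-\cE$.
\item[(c)] $\Psi(p,1,0,0)\gtrsim\Psi(p,0,0,0)+\Delta-\cE$.
\item[(d)] $\Psi(p,s,z,0)\gtrsim\Psi(p,s,0,0)+z(\Delta-\cE)$ for $s\in\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in\{0,1\}$, let $q_i=\one_B+\tau Zx_A+i\tau\one_C$. Then $E_i(0,Z)=F(q_i)$, and $q_i$ does not depend on $O$. Let $k_i=E_i(1,Z)-E_i(0,Z)$.

The point $q_1+(\eps/\eta)(\one-x)_C$ lies in the cube. Concavity and non-negativity therefore give $-\ip{\nabla F(q_1)}{(\one-x)_C}\le(\eta/\eps)F(q_1)$. Hence,
\begin{equation}\label{eq:remove}
 \Psi(\one_B,0,Z,o_C)-F(q_1)\le-\tau\ip{\nabla F(q_1)}{(\one-o)_C}
 \lesssim-\tau\ip{\nabla F(q_1)}{(\one-x)_C}\le\xi F(q_1).
\end{equation}
By diminishing returns, this implies (a).

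Next we bound $k_i$ from below. Move from $q_i$ to $q_i+\tau\one_A$ by raising the coordinates of $A$ in decreasing order of $x_u$, raising coordinates with equal $x_u$ together. Let $\nu_u$ be the integral of $\partial_uF$ over the part of this path in which $u$ is raised. Raising only the coordinates of $O\cap A$ on the same schedule gives a lower path, and so $k_i\ge\ip\nu{o_A}$. For every $\lambda\ge0$, the set $\{u\in A:x_u>\lambda\}$ is raised before the other coordinates. The sum of $\nu$ over this set is therefore the increase of $F$ along an initial part of the path, which is at least $-F(q_i)$. Integrating over $\lambda\in[0,\xi]$ gives $\ip\nu{x_A}\ge-\xi F(q_i)$. Thus,
\begin{equation}\label{eq:klower}
 k_i\gtrsim-\xi F(q_i).
\end{equation}
Applying diminishing returns twice, and then~\eqref{eq:remove} and~\eqref{eq:klower}, we get
\begin{equation}\label{eq:delta}
 \Delta\le\Psi(\one_B,1,Z,o_C)-E_1(1,Z)
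 \le\Psi(\one_B,0,Z,o_C)+k_0-F(q_1)-k_1\lesssim k_0+2\xi F(q_1).
\end{equation}
Since $\Psi(p,1,0,0)-\Psi(p,0,0,0)\ge k_0$, this proves (c).

Concavity gives $k_i\le\partial_sE_i(0,Z)\lesssim\partial_zE_i(0,Z)$. Consequently,
\[
 \Psi(p,0,z,0)-\Psi(p,0,0,0)\ge z\,\partial_zE_0(0,Z)\gtrsim zk_0,
\]
and~\eqref{eq:delta} yields (d) for $s=0$.

It remains to treat $s=1$. Write
\[
 E_i(1,Z)-E_i(1,1)=k_i+\bigl[E_i(0,Z)-E_i(0,1)\bigr]-\bigl[E_i(1,1)-E_i(0,1)\bigr].
\]
The first bracket is at least $(Z-1)\,\partial_zE_i(0,Z)\gtrsim(Z-1)k_i$. The second bracket is at most
\[
 \partial_sE_i(0,1)\lesssim\partial_zE_i(0,1)\le E_i(0,1)-E_i(0,0)\le F(\tau x_A)-F(0)\le F(\tau x_A).
\]
Recall that $Z-1=1/\eps$. By diminishing returns, concavity in $z$ and~\eqref{eq:klower},
\[
 \Psi(p,1,z,i\one_C)-\Psi(p,1,0,i\one_C)\ge z\,\frac{E_i(1,Z)-E_i(1,1)}{Z-1}
 \gtrsim z\bigl[k_i-\eps\xi F(q_i)-\eps F(\tau x_A)\bigr].
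\]
For $i=1$, this and~\eqref{eq:klower} give (b). For $i=0$, this and~\eqref{eq:delta} give (d) with $s=1$.
\end{proof}

\subsection{Combining the Candidates}

From now on $z=1-t$, and we usually omit the argument $t$. Define
\[
 G_0=\Psi(w^0,0,z,0),\qquad G_1=\Psi(w^1,0,z,\one_C),\qquad G_2=\Psi(w^1,0,z,0).
\]
These are values of $F$ at points independent of $O$, and $G_i(0)=F(T_i)$ for $i\in\{0,1\}$. Let $p(t)=w^1+(\one-\theta)\circ(\one-w^1)\circ o_B$, and define
\[
 X=\Psi(w^1\vee o_B,1,z,\one_C),\qquad Y=\Psi(p,0,z,0),\qquad Y^*=\Psi(o_B,1,0,0).
\]
The quantity $Y$ is what the first candidate passes to the second.

\begin{lemma}\label{lem:first}
$\displaystyle m_0F(T_0)\gtrsim\rho t_1Y^*+\rho\int_{t_1}^1Y\,dt+(\Delta-\cE)\int_0^1\mu\,(y+z+Ryz)\,dt$.
\end{lemma}
\begin{proof}
Let $p'=w^0+(\one-\theta)\circ(\one-w^0)\circ o_B$. Consider the values $S=\Psi(w^0\vee o_B,1,z,0)$ and $S'=\Psi(p',0,z,0)$. Bound each of them by the tangent at the point of $G_0$, and apply~\eqref{eq:swap}. Since $dw_u^0/dt=-x_u(1-w_u^0)(1+(1-\theta_u)R)$ and $dz/dt=-1$, we get
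\[
 S+RS'\lesssim(1+R)G_0-G_0'.
\]
By~\eqref{eq:schedule}, $\mu$ times the right side is $-(\mu G_0)'$. As $G_0(1)\ge0$, it follows that
\begin{equation}\label{eq:first}
 m_0F(T_0)\gtrsim\int_0^1\mu\,(S+RS')\,dt.
\end{equation}

Since $w^0_u\le y$, we can write $w^0\vee o_B=(1-y)o_B+y\bar p$ with $o_B\le\bar p\le\one_B$. Concavity, parts (c) and (d) of Lemma~\ref{lem:face}, and non-negativity give
\[
 S\gtrsim(1-y)\bigl[Y^*+z(\Delta-\cE)\bigr]+y(1+z)(\Delta-\cE)=(1-y)Y^*+(y+z)(\Delta-\cE).
\]

Now let $t>t_1$, and put $d=\one_B-(\one-\theta)\circ o_B\ge0$. Then $p'-p=(w^0-w^1)\circ d$ and $\one_B-p=(\one-w^1)\circ d$. Moreover, $0\le w^0_u-w^1_u\le y(1-w^1_u)$. Hence $p'=(1-y)p+y\tilde p$ for some $p\le\tilde p\le\one_B$. Concavity, Lemma~\ref{lem:face}(d) and non-negativity give
\[
 S'\gtrsim(1-y)Y+yz(\Delta-\cE).
\]
Substitute both bounds in~\eqref{eq:first}. The lemma follows from $\mu(1-y)=a$, from~\eqref{eq:integrals}, and from $aR=\rho$ on $(t_1,1]$.
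\end{proof}

\begin{lemma}\label{lem:second}
$\displaystyle m_1F(T_1)+\rho\int_{t_1}^1Y\,dt\gtrsim\int_0^1\omega X\,dt+\rho t_1F(\tau\one_C)+\frac{\rho z_1^2}{2}(\Delta-\cE)$.
\end{lemma}
\begin{proof}
For $t<t_1$ we have $dw^1_u/dt=-x_u(1-w^1_u)$. The tangent bound and~\eqref{eq:swap} give $X\lesssim G_1-G_1'$. Multiplying by $\omega=m_1e^{-t}$ and integrating,
\begin{equation}\label{eq:early}
 m_1F(T_1)\gtrsim\int_0^{t_1}\omega X\,dt+\rho\,G_1(t_1).
\end{equation}

Let now $t>t_1$, so that $dw^1_u/dt=-x_u\theta_u(1-w^1_u)$. Put $H=\Psi(p,0,z,\one_C)$. The points of $H$ and $G_2$ are the maximum and the minimum of the points of $Y$ and $G_1$. Therefore,
\begin{equation}\label{eq:uncross}
 Y\ge H+G_2-G_1 .
\end{equation}
The point of $X$ exceeds the point of $H$ by $\theta\circ(\one-w^1)\circ o_B+\tau o_A$. We bound the resulting increase in two ways. First, the point of $G_1$ lies below that of $H$, so Observation~\ref{obs:dr} and~\eqref{eq:swap} give
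\begin{equation}\label{eq:incV}
 X-H\lesssim-G_1'.
\end{equation}
Second, let $X^\circ$ and $H^\circ$ be $X$ and $H$ with $\one_C$ replaced by $o_C$. The point of $G_2$ lies below that of $H^\circ$, so $X^\circ-H^\circ\lesssim-G_2'$ in the same way. Diminishing returns gives $X^\circ-X\ge\Delta$, and Lemma~\ref{lem:face}(a) gives $H^\circ-H\lesssim\cE$. Hence,
\begin{equation}\label{eq:incN}
 X-H+\Delta-\cE\lesssim-G_2'.
\end{equation}

Let $\lambda=\rho(t-t_1)\in[0,\rho]$ and $\Phi=(\rho-\lambda)G_1+\lambda G_2$. Add~\eqref{eq:uncross}, \eqref{eq:incV} and~\eqref{eq:incN} with weights $\rho$, $\rho-\lambda$ and $\lambda$. The result is
\[
 \rho X+\lambda(\Delta-\cE)\lesssim\rho Y-\Phi'.
\]
We integrate this over $[t_1,1]$, using $\Phi(t_1)=\rho G_1(t_1)$ and $\Phi(1)\ge\rho t_1F(\tau\one_C)$. Adding~\eqref{eq:early} completes the proof.
\end{proof}

\begin{lemma}\label{lem:combined}
$\beta_*\Psi^*\lesssim m_0F(T_0)+m_1F(T_1)+\cE$.
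\end{lemma}
\begin{proof}
Adding Lemmata~\ref{lem:first} and~\ref{lem:second} cancels the integral of $Y$, and leaves
\begin{equation}\label{eq:sum}
 m_0F(T_0)+m_1F(T_1)\gtrsim\rho t_1\bigl[Y^*+F(\tau\one_C)\bigr]+\int_0^1\omega X\,dt+\Gamma(\Delta-\cE),
\end{equation}
where $\Gamma=\int_0^1\mu(y+z+Ryz)\,dt+\rho z_1^2/2$. We consider the three terms in turn.

Lemma~\ref{lem:face}(a) and submodularity give $Y^*+F(\tau\one_C)\gtrsim Y^*+F(\tau o_C)-\cE\ge\Psi^*-\cE$.

For the second term, let $h(v)=\Psi(v\vee o_B,1,0,\one_C)$. This is a non-negative DR-submodular function on $[0,1]^B$ with $h(0)=\Psi^*-\Delta$. By Lemma~\ref{lem:face}(b), $X\gtrsim h(w^1)-\cE$. Let $\Omega=\int_0^1\omega=m_1-\rho t_1$ and $\bar v=\Omega^{-1}\int_0^1\omega w^1dt$. Lemma~\ref{lem:lovasz}, Jensen's inequality and Lemma~\ref{lem:curves} yield
\[
 \int_0^1\omega\,h(w^1)\,dt\ge\Omega\,\hat h(\bar v)\ge\Omega\,(1-\|\bar v\|_\infty)\,h(0)
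 \ge(\Omega-m_1y_1^2)\,h(0)=(\beta_*-\rho t_1)(\Psi^*-\Delta).
\]

For the third term, integrate $-(\mu z)'=\mu(1+z+Rz)$, and use $\mu=a+\mu y$:
\[
 m_0=\int_0^1\mu(y+z+Ryz)\,dt+\int_0^1aRz\,dt+\int_0^1a\,dt=\Gamma+\rho t_1 .
\]
Thus $\Gamma=\beta_*-\rho t_1$, and $\Delta$ cancels in~\eqref{eq:sum}. What remains is $\beta_*\Psi^*-(\beta_*+\Omega)\cE$, and $\beta_*+\Omega\le1$.
\end{proof}

\subsection{Bounding the Error}\label{ssc:error}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The set $A\cup B$ does not depend on $\xi$, and $A$ takes at most $n+1$ values as $\xi$ varies. Let $\cW(x)$ contain $T_0$, $T_1$ and $\tau x_A$ for each of these values, together with $x_{A\cup B}$ and $x_{A\cup B}+\tau\one_C$. All these vectors are $x$-regular, and they are at most $x$ by Lemma~\ref{lem:curves}. Let $M=\max_{w\in\cW(x)}F(w)$.

By diminishing returns and concavity, $E_i(0,Z)\le F(\one_B+i\tau\one_C)+Z\cdot F(\tau x_A)$. Since $Z\xi\le\eps$,
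\[
 \cE\le3\xi\sum_{i\in\{0,1\}}F(\one_B+i\tau\one_C)+7\eps M .
\]
Now draw $\xi$ from $[\xi_1,\xi_2]$ with density $\eps/\xi$; this is a probability density because $\ln(\xi_2/\xi_1)=1/\eps$. The sets $B$ are level sets of $x_{A\cup B}$. By non-negativity and Lemma~\ref{lem:lovasz}, applied with the coordinates of $C$ fixed,
\[
 \bE\bigl[\xi\cdot F(\one_B+i\tau\one_C)\bigr]=\eps\int_{\xi_1}^{\xi_2}F(\one_B+i\tau\one_C)\,d\xi
 \le\eps F(x_{A\cup B}+i\tau\one_C)\le\eps M .
\]
Hence $\bE[\cE]\le13\eps M$. Averaging Lemma~\ref{lem:combined} over $\xi$, and using $\Psi^*\ge(1-\eps)F(o)$, gives~\eqref{eq:comparison}.

It remains to describe $g$. It is the sum of the terms $c\circ\nabla F(q)$ introduced through~\eqref{eq:swap}. They form a constant number of families, indexed by $\xi$, by $t$, and, for the vectors $\nu$, by a position on one of at most $n$ segments. In each family, $c$ and $q$ are explicit $x$-regular vectors that depend on neither $F$ nor $O$, and the weights are bounded by an absolute constant. Sampling a family and its indices, and rescaling $c$ accordingly, gives the required distribution.
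\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD26} V. Aggarwal and D. Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.
\bibitem{AL26} V. Aggarwal and Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
\bibitem{BF19} N. Buchbinder and M. Feldman. Constrained submodular maximization via a nonsymmetric technique. \emph{Math. Oper. Res.}, 44(3), 2019.
\bibitem{BF24} N. Buchbinder and M. Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, 2024.
\bibitem{CCPV11} G. Calinescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.
\bibitem{CGLSZ26} S. Chen, Y. Gao, K. Lin, X. Sun and J. Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.
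\bibitem{EN16} A. Ene and H. L. Nguyen. Constrained submodular maximization: beyond $1/e$. In \emph{FOCS}, 2016.
\bibitem{FMV11} U. Feige, V. Mirrokni and J. Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM J. Comput.}, 40(4), 2011.
\bibitem{FK25} M. Feldman and A. Kuhnle. Bicriteria submodular maximization. Preprint, 2025.
\bibitem{FK26} M. Feldman and A. Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.
\bibitem{FNS11} M. Feldman, J. Naor and R. Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.
\bibitem{GLS81} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1(2), 1981.
\bibitem{H16} E. Hazan. Introduction to online convex optimization. \emph{Found. Trends Optim.}, 2(3--4), 2016.
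\bibitem{HK12} E. Hazan and S. Kale. Projection-free online learning. In \emph{ICML}, 2012.
\bibitem{L83} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem{OV11} S. Oveis Gharan and J. Vondr\'ak. Submodular maximization by simulated annealing. In \emph{SODA}, 2011.
\bibitem{V13} J. Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.
\end{thebibliography}

\appendix
\section{A Matching Instance}\label{app:instance}

We prove the third part of Theorem~\ref{thm:main}. The hardness bound $\beta_*$ is due to Aggarwal and Lu~\cite{AL26}. We include an instance only to verify that this value is approached with split marginals. It combines the gadgets of~\cite{FK26} and~\cite{OV11}.

The ground set consists of $a_i,b_i,d_{1,i},d_{2,i}$ for $i\in[k]$, together with $c_1$ and $c_2$. Identifying each element with its indicator, let
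\begin{align*}
 f={}&\lambda_1\sum_{i=1}^ka_i(1-b_i)+\frac{\lambda_2}k\sum_{i=1}^kb_i(1-c_1c_2)+\bigl[c_1(1-c_2)+c_2(1-c_1)\bigr]\\
 &+\lambda_3\sum_{j=1}^2(1-c_j)\Bigl(1-\prod_{i=1}^k(1-d_{j,i})\Bigr),
\end{align*}
where $\lambda_1,\lambda_2,\lambda_3\ge0$ are chosen below. This is the cut function of a directed hypergraph, and so it is non-negative and submodular.

Choose $i\in[k]$ and $j\in\{1,2\}$ uniformly, and let $R=\{a_i,c_{3-j},d_{j,i}\}\cup\{b_{i'}:i'\ne i\}$. The marginals $x$ of $R$ are $1/k$, $1-1/k$, $1/2$ and $1/(2k)$ on the elements of type $a$, $b$, $c$ and $d$. They are split for large $k$, and
\[
 f^+(x)\ge\lambda_1+(1-1/k)\lambda_2+1+\lambda_3 .
\]
Suppose that $w\le x$ is $x$-regular, with value $b$ on the elements $b_i$ and value $c$ on $c_1$ and $c_2$. Then $F(w)\le V(b,c)+O(1/k)$, where
\[
 V(b,c)=\lambda_1(1-b)+\lambda_2\,b(1-c^2)+2c(1-c)+\lambda_3\kappa(1-c).
\]
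Set $\lambda_3=(2-4y_0)/\kappa\approx0.108$ and $\lambda_2=2y_0/y_1-2\approx0.866$. Then the concave quadratics $V(0,\cdot)$ and $V(1,\cdot)$ are maximized at $y_0$ and $y_1$, respectively. Choose $\lambda_1\approx0.727$ so that $V(0,y_0)=V(1,y_1)$. Since $V$ is affine in $b$, its maximum on $[0,1]^2$ is this common value.

The identities~\eqref{eq:identities} imply $2m_0y_0(1-y_0)+2m_1y_1(1-y_1)=\rho+(\beta_*-\rho)=\beta_*$. Together with the rest of~\eqref{eq:identities}, this gives
\[
 \max V=m_0V(0,y_0)+m_1V(1,y_1)=\beta_*(\lambda_1+\lambda_2+1+\lambda_3).
\]
Thus every $x$-regular $w\le x$ obeys $F(w)\le(\beta_*+O(1/k))\cdot f^+(x)$, and letting $k$ grow completes the proof.

\end{document}
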